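\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EM}{\mathbf{EM}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Fm}{\mathit{Fm}}
\newcommand{\lit}{\mathrm{lit}}
\newcommand{\md}{\mathrm{md}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ext}[1]{[\![#1]\!]}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\sse}{\subseteq}
\newcommand{\lra}{\leftrightarrow}

\title[Interpolation without Amalgamation]{Monotone Modal Logics:\\ Interpolation without Amalgamation}
\author{Claude}
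\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Maksimova's theorem, a normal modal logic has Craig interpolation exactly when its algebras have the superamalgamation property. Whether this extends to monotone modal logics has been open since at least 2003, and the same question was recently asked about Dvorkin's algebraic criterion for Lyndon interpolation. We answer both questions in the negative. The least monotone logic containing $\Box\Box p\to p$ is decidable and has uniform Lyndon interpolation, but its algebras lack even the ordinary amalgamation property. The logic has neither deductive interpolation nor the global Beth property. Our interpolants come from a finite neighbourhood frame, the outer product, whose points may have a blank coordinate. More generally, we prove that the least monotone logic containing $\Box^np\to\Box^mp$ always has uniform Lyndon interpolation, and that it has amalgamation exactly when $n=m$, $n=1$ or $m=1$. Finally, we show that both algebraic criteria do hold for monotone logics axiomatised without nested modalities, so the modal depth of the counterexample is the least possible.
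\end{abstract}

\maketitle

\section{Introduction}

Monotone modal logics \cite{Chellas,Han03} keep the rule that $\Box\varphi$ implies $\Box\psi$ whenever $\varphi$ provably implies $\psi$, but need not contain $\Box\top$ or the aggregation axiom $\Box p\land\Box q\to\Box(p\land q)$. They are appropriate when $\Box$ expresses an ability, or the possession of evidence, since an agent may be able to secure each of two outcomes without being able to secure both. Their models are neighbourhood structures, and their algebras are Boolean algebras with an order-preserving operation.

For normal modal logics, the study of interpolation rests on a theorem of Maksimova \cite{Mak79,GabMak}: a logic has the Craig interpolation property if and only if its variety of algebras has the superamalgamation property. The implication from right to left does not need normality. Madar\'asz \cite{Mad98,Mad99} extended the other implication to all logics containing $\Box(p\land q)\lra\Box p\land\Box q$. The monotone case was left open in Hansen's thesis \cite[p.~110]{Han03}. Very recently, Dvorkin \cite{Dvo26b} found a companion to Maksimova's theorem: a normal logic has Lyndon interpolation if and only if its variety has \emph{lattice} superamalgamation. Again the algebraic condition is sufficient in all monotone logics. Section~2.2 of that paper records three questions as open.
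\begin{enumerate}
\item[(Q1)] Does Craig interpolation imply superamalgamation for monotone logics?
\item[(Q2)] Is the comprehensive interpolation property of Ghilardi and Gianola \cite{GhiGia}, which is equivalent to superamalgamation, strictly stronger than Craig interpolation?
\item[(Q3)] Does the criterion for Lyndon interpolation extend to non-normal logics?
\end{enumerate}

On the algebraic side, the difficulty is the lack of a deduction theorem. In a normal logic, the equations that hold in two given algebras can be moved, under enough boxes, into an implication to which interpolation applies. Without aggregation this step is unavailable. On the semantic side, the usual way to prove interpolation is to put a frame structure on a bisimulation \cite{Marx,Han03,HKP09,Dvo26a}. Such a bisimulation product also yields an amalgam, so it cannot tell the two properties apart. A counterexample therefore calls for a construction that produces interpolants without producing amalgams. We obtain one by adding points that belong to only one of the two factors.

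Write $\M_{n,m}$ for the least monotone logic containing $\Box^np\to\Box^mp$. Our results are the following.
\begin{enumerate}
\item Every $\M_{n,m}$ has uniform Lyndon interpolation and the finite model property (Theorem~\ref{thm:interpolation} and Corollary~\ref{cor:all}).
\item The variety of $\M_{2,0}$ lacks the amalgamation property, as two algebras with sixteen elements show. Deductive interpolation and the global Beth property fail as well (Theorem~\ref{thm:main}). So the answers to (Q1) and (Q3) are no, and the answer to (Q2) is yes.
\item The variety of $\M_{n,m}$ has amalgamation if and only if $n=m$, $n=1$ or $m=1$ (Theorem~\ref{thm:classification}).
\item The criteria of Maksimova and Dvorkin hold for every monotone logic with axioms of modal depth at most one (Theorem~\ref{thm:noniterative}).
\end{enumerate}

Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:outer} we introduce outer products and prove (1). Section~\ref{sec:amalgamation} deals with amalgamation and contains (2) and (3), and Section~\ref{sec:noniterative} contains (4). The proofs assume only elementary facts about Boolean algebras and maximal consistent sets. Comparisons with other techniques are placed in remarks, on which the proofs do not depend.

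\section{Preliminaries and notation}\label{sec:prelim}

We recall the logics, their semantics and the properties that we shall compare. For more background, see \cite{Chellas,Han03} on monotone logics and \cite{GabMak} on interpolation.

\subsection{Formulas and logics}

Formulas are built from \emph{literals} $p$, $\neg p$ and the constants $\bot,\top$ by means of $\land,\lor,\Box,\Diamond$. Negation is extended to all formulas by the De Morgan laws, with $\neg\Box\varphi=\Diamond\neg\varphi$ and $\neg\Diamond\varphi=\Box\neg\varphi$. The connectives $\to$ and $\lra$ are abbreviations. We write $\lit(\varphi)$ for the set of literals in $\varphi$ and $\md(\varphi)$ for its modal depth. If $\lit(\varphi)\sse\tau$, we call $\varphi$ a \emph{$\tau$-formula}.

A \emph{logic} is a set of formulas that contains the classical tautologies and is closed under modus ponens, substitution, and the rule from $\varphi\lra\psi$ to $\Box\varphi\lra\Box\psi$. The least logic containing $\Box(p\land q)\to\Box p$ is $\EM$, and its extensions are called \emph{monotone}. In a monotone logic, both $\Box$ and $\Diamond$ preserve provable implications. A monotone logic is \emph{normal} if it contains $\Box\top$ and the aggregation axiom. We write $\Lambda+\Gamma$ for the least logic containing $\Lambda\cup\Gamma$, and for $n,m\geq0$ we put
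\[ \M_{n,m}=\EM+(\Box^np\to\Box^mp). \]
When $\Lambda$ is understood, $\vdash\varphi$ means $\varphi\in\Lambda$, and consistency refers to $\Lambda$.

Exchanging $\Box$ and $\Diamond$ turns a monotone logic $\Lambda$ into its \emph{dual} $\Lambda^d$. Substituting $\neg p$ for $p$ and contraposing shows that $\M_{n,m}^d=\M_{m,n}$.

\subsection{Neighbourhood frames and algebras}

A \emph{modal algebra} is a Boolean algebra with a unary operation $\Box$, where $\Diamond a=\neg\Box\neg a$. A formula is \emph{true} under a valuation if its value is $\top$, and \emph{valid} if it is true under all valuations. The algebras validating $\Lambda$ form the variety $\Alg(\Lambda)$. We write $\Sigma\models_\Lambda\varphi$ if every valuation in a $\Lambda$-algebra that makes all of $\Sigma$ true also makes $\varphi$ true.

A \emph{neighbourhood frame} is a pair $\tup{W,\nu}$ with $\nu\colon W\to\Pow(\Pow(W))$. Its \emph{complex algebra} is $\Pow(W)$ with the operation
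\[ \Box Y=\{x\in W\mid Y\in\nu(x)\}. \]
We evaluate formulas in the complex algebra and denote the value of $\varphi$ by $\ext{\varphi}$. The frame is \emph{monotone} if each $\nu(x)$ is closed under supersets, which is the case exactly when it validates $\EM$. A logic has the \emph{finite model property} if every consistent formula holds at some point, under some valuation, in a finite frame validating the logic.

\subsection{Interpolation and amalgamation}

\begin{defi}
A logic $\Lambda$ has
\begin{enumerate}
\item \emph{Craig interpolation} if, whenever $\vdash\varphi\to\psi$, there is a formula $\gamma$ in the common variables of $\varphi$ and $\psi$ with $\vdash\varphi\to\gamma$ and $\vdash\gamma\to\psi$;
\item \emph{Lyndon interpolation} if $\gamma$ can always be chosen with $\lit(\gamma)\sse\lit(\varphi)\cap\lit(\psi)$;
\item \emph{uniform Lyndon interpolation} \cite{Kur20} if for all $\varphi$ and $\tau\sse\lit(\varphi)$ there is a $\tau$-formula $\theta$ such that $\vdash\varphi\to\theta$, and $\vdash\theta\to\psi$ for every $\psi$ with $\vdash\varphi\to\psi$ and $\lit(\varphi)\cap\lit(\psi)\sse\tau$;
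\item \emph{deductive interpolation} if, whenever $\varphi\models_\Lambda\psi$, there is a formula $\gamma$ in the common variables with $\varphi\models_\Lambda\gamma$ and $\gamma\models_\Lambda\psi$;
\item the \emph{global Beth property} if, whenever $\Sigma(p,\bar q)\cup\Sigma(p',\bar q)\models_\Lambda p\lra p'$, there is a formula $\gamma(\bar q)$ with $\Sigma(p,\bar q)\models_\Lambda p\lra\gamma$.
\end{enumerate}
\end{defi}

Clearly (3) implies (2), and (2) implies (1). For normal logics, (1) implies (4) and (5); see \cite{GabMak}.

\begin{defi}
Let $\A_1,\A_2\in\Alg(\Lambda)$ have a common subalgebra $L$. An \emph{amalgam} consists of an algebra $\B\in\Alg(\Lambda)$ and embeddings $g_i\colon\A_i\to\B$ that agree on $L$. It is a \emph{superamalgam} if for all $a_1\in\A_1$ and $a_2\in\A_2$,
\begin{equation}\label{eq:super}
g_1(a_1)\leq g_2(a_2)\quad\text{iff}\quad a_1\leq c\leq a_2\text{ for some }c\in L,
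\end{equation}
where $a_1\leq c$ is read in $\A_1$ and $c\leq a_2$ in $\A_2$. The variety $\Alg(\Lambda)$ has \emph{amalgamation} (\emph{superamalgamation}) if an amalgam (a superamalgam) always exists.

Now let $L$ be merely a common \emph{modal sublattice}, that is, a bounded sublattice of both algebras, closed under $\Box$ and $\Diamond$, on which their operations $\land,\lor,\Box,\Diamond$ agree. The variety has \emph{lattice superamalgamation} \cite{Dvo26b} if in this situation there are always $\B\in\Alg(\Lambda)$ and embeddings $g_i\colon\A_i\to\B$ satisfying \eqref{eq:super}.
\end{defi}

If $L$ is closed under complements, then \eqref{eq:super}, applied to $c$ and to $\neg c$, forces $g_1$ and $g_2$ to agree on $L$. So lattice superamalgamation implies superamalgamation, which implies amalgamation. Every property defined in this section holds for $\Lambda$ if and only if it holds for $\Lambda^d$, since dualising preserves literals, homomorphisms and modal sublattices.

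\subsection{A Boolean construction}

The positive results on amalgamation use the following standard fact.

\begin{lem}\label{lem:boolean}
Let $L$ be a common bounded sublattice of Boolean algebras $A_1$ and $A_2$. Let $Z$ be the set of pairs $\tup{u_1,u_2}$, where $u_i$ is an ultrafilter of $A_i$ and $u_1\cap L\sse u_2$. Then the maps
\[ g_i\colon A_i\to\Pow(Z),\qquad g_i(a)=\{\tup{u_1,u_2}\in Z\mid a\in u_i\}, \]
are Boolean embeddings satisfying \eqref{eq:super}.
\end{lem}

\begin{proof}
Both maps are homomorphisms, and \eqref{eq:super} holds from right to left by the definition of $Z$. Suppose no $c\in L$ satisfies $a_1\leq c\leq a_2$. Then the filter $\{c\in L\mid a_1\leq c\}$ extends to a prime filter $Q$ of $L$ that misses the ideal $\{c\in L\mid c\leq a_2\}$. No member of the ideal $L\setminus Q$ lies above $a_1$, so some ultrafilter $u_1$ contains $a_1$ and misses $L\setminus Q$. No member of $Q$ lies below $a_2$, so some ultrafilter $u_2$ includes $Q$ and omits $a_2$. Then $\tup{u_1,u_2}\in g_1(a_1)\setminus g_2(a_2)$, which proves \eqref{eq:super}. Taking $a_2=\bot$ in \eqref{eq:super} shows that $g_1$ is injective, and taking $a_1=\top$ does the same for $g_2$.
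\end{proof}

\section{Outer products and interpolation}\label{sec:outer}

In this section we build a finite frame that joins two partial descriptions of a world. We first establish its properties for an arbitrary monotone logic, and then derive the interpolation theorem.

\subsection{The outer product}

Fix a monotone logic $\Lambda$, a finite set $P$ of variables, a number $d\geq0$ and a set $\tau$ of literals over $P$. Until Theorem~\ref{thm:interpolation}, all formulas denoted by $a$, $b$ or $\gamma$ have their variables in $P$.

Let $\Fm_k$ be the set of formulas over $P$ of modal depth at most $k$. By induction on $k$, it is finite up to provable equivalence. A \emph{$k$-type} is a maximal consistent subset of $\Fm_k$. There are finitely many $k$-types, and each of them respects the Boolean connectives within $\Fm_k$. We shall use two further facts.
\begin{enumerate}
\item[(T1)] If a $k$-type contains $a$, if $\vdash a\to b$, and if $\md(b)\leq k$, then it contains $b$. The last condition holds in particular when $\md(b)\leq\md(a)$.
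\item[(T2)] If $a,b\in\Fm_k$ and every $k$-type containing $a$ contains $b$, then $\vdash a\to b$.
\end{enumerate}
A \emph{type} is a $k$-type for some $k\leq d$, or the empty set. We think of the empty type as a blank.

\begin{defi}\label{def:outer}
Let $W$ be the set of pairs $x=\tup{x_1,x_2}$ of types for which there is no $\tau$-formula $\gamma$ with $\gamma\in x_1$ and $\neg\gamma\in x_2$. For $i\in\{1,2\}$ put
\[ [a]_i=\{x\in W\mid a\in x_i\}. \]
A set $Y\sse W$ belongs to $\nu(x)$ if either
\begin{enumerate}
\item[(N1)] there are $i$ and $a$ such that $\Box a\in x_i$ and $[a]_i\sse Y$, or
\item[(N2)] $Y=W$ and $\Box\top\in\Lambda$.
\end{enumerate}
The finite monotone frame $\tup{W,\nu}$ is the \emph{outer product} for $\Lambda$, $P$, $d$ and $\tau$.
\end{defi}

For every type $s$, the pairs $\tup{s,\emptyset}$ and $\tup{\emptyset,s}$ lie in $W$. We call them the \emph{pure points} of $s$ on side $1$ and on side $2$. Note that $[a]_i$ depends on the depth of $a$ as well as on its meaning, because a $k$-type contains no formula of depth greater than $k$.

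\begin{lem}\label{lem:disjoint}
Let $a,b\in\Fm_d$.
\begin{enumerate}
\item If $[a]_i\cap[b]_i=\emptyset$, then $\vdash a\to\neg b$.
\item If $[a]_1\cap[b]_2=\emptyset$, then there is a $\tau$-formula $\gamma$ such that $\vdash a\to\gamma$, $\vdash b\to\neg\gamma$ and $\md(\gamma)\leq\min(\md(a),\md(b))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise some $d$-type contains $a$ and $b$, and its pure point on side $i$ lies in the intersection.

(2) Let $S$ be the set of $\md(a)$-types containing $a$, and $T$ the set of $\md(b)$-types containing $b$. For $s\in S$ and $t\in T$ we have $\tup{s,t}\notin W$, so there is a $\tau$-formula $\gamma_{st}$ with $\gamma_{st}\in s$ and $\neg\gamma_{st}\in t$. Its depth is at most $\min(\md(a),\md(b))$. Put
\[ \gamma=\bigvee_{s\in S}\bigwedge_{t\in T}\gamma_{st}. \]
Every member of $S$ contains $\gamma$ and every member of $T$ contains $\neg\gamma$. Now apply (T2).
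\end{proof}

The next lemma says that the neighbourhoods supplied by one side never contradict the other side.

\begin{lem}\label{lem:step}
If $\md(a)<d$, then $[\Box a]_i\sse\Box[a]_i$ and $[\Diamond a]_i\sse\Diamond[a]_i$.
\end{lem}

\begin{proof}
The first inclusion is (N1). For the second, let $\Diamond a\in x_i$ and suppose that $W\setminus[a]_i\in\nu(x)$. If this holds by (N2), then $[a]_i=\emptyset$, so $\vdash a\to\bot$ by Lemma~\ref{lem:disjoint}(1). Hence $\vdash\Diamond a\to\neg\Box\top$, and $x_i$ is inconsistent, which is impossible. So there are $j$ and $b$ with $\Box b\in x_j$ and $[b]_j\cap[a]_i=\emptyset$. We distinguish three cases.

If $i=j$, then $\vdash b\to\neg a$, so $\vdash\Box b\to\neg\Diamond a$. Again $x_i$ is inconsistent.

If $i=1$ and $j=2$, Lemma~\ref{lem:disjoint}(2) gives a $\tau$-formula $\gamma$, no deeper than $a$ or $b$, with $\vdash a\to\gamma$ and $\vdash b\to\neg\gamma$. By monotonicity and (T1), $\Diamond\gamma\in x_1$ and $\neg\Diamond\gamma=\Box\neg\gamma\in x_2$. This contradicts $x\in W$.

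If $i=2$ and $j=1$, the same lemma gives such a $\gamma$ with $\vdash b\to\gamma$ and $\vdash a\to\neg\gamma$. Then $\Box\gamma\in x_1$ and $\neg\Box\gamma=\Diamond\neg\gamma\in x_2$, which also contradicts $x\in W$.
\end{proof}

\begin{lem}\label{lem:truth}
Let $\varphi,\psi\in\Fm_d$ and $\tau=\lit(\varphi)\cap\lit(\psi)$. There is a valuation on the outer product under which $[\varphi]_1\sse\ext{\varphi}$ and $[\neg\psi]_2\sse\ext{\neg\psi}$.
\end{lem}

\begin{proof}
Let $\sigma_1=\lit(\varphi)$ and $\sigma_2=\lit(\neg\psi)$, and give each variable $p$ the value $\bigcup\{[p]_i\mid p\in\sigma_i\}$. We show by induction that $[a]_i\sse\ext{a}$ for every $\sigma_i$-formula $a\in\Fm_d$.

This is clear if $a$ is a variable or a constant. Let $a=\neg p$, and suppose that some $x\in[\neg p]_i$ lies in $\ext{p}$. Then $p\in x_j$ for some $j$ with $p\in\sigma_j$, and $j\neq i$ since $x_i$ is consistent. If $j=1$, then $p\in\tau$, $p\in x_1$ and $\neg p\in x_2$. If $j=2$, then $\neg p\in\tau$, $\neg p\in x_1$ and $p\in x_2$. Both cases contradict $x\in W$. The steps for $\land$ and $\lor$ hold because types respect these connectives. The steps for $\Box$ and $\Diamond$ follow from Lemma~\ref{lem:step} and the monotonicity of the frame.
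\end{proof}

\subsection{Reduction principles in the outer product}

The pure points now do their real work. A pure point receives neighbourhoods from one side only, and this lets us follow a string of boxes without changing sides.

\begin{prop}\label{prop:valid}
If $n\geq m$ and $\Box^np\to\Box^mp$ belongs to $\Lambda$, then it is valid in the outer product.
\end{prop}

\begin{proof}
We may assume $n>m$. Let $Y\sse W$ and $x\in\Box^nY$. We must show that $x\in\Box^mY$.

First we dispose of (N2). Suppose $\Box\top\in\Lambda$. If $Y=W$, then $\Box^mY=W$ and we are done. If $Y\neq W$, then $\Box Y\neq W$, because $W$ is the only neighbourhood of $\tup{\emptyset,\emptyset}$. By induction, no set $\Box^rY$ equals $W$. So in all remaining cases, a set $\Box^rY$ can be a neighbourhood only by (N1).

Since $\Box^{n-1}Y\in\nu(x)$, there is therefore a side $i$ for which the following statement holds with $r=1$:
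\begin{equation}\label{eq:unfold}
\text{there is a formula $a$ with }\ \Box^ra\in x_i\ \text{ and }\ [a]_i\sse\Box^{n-r}Y.
\end{equation}
Fix this $i$. Let $r\leq n$ be the largest number satisfying \eqref{eq:unfold}, and let $a$ be a witness.

\emph{Case $r=n$.} As $\vdash\Box^na\to\Box^ma$ and $m<n$, (T1) gives $\Box^ma\in x_i$. Applying Lemma~\ref{lem:step} $m$ times, we get $x\in\Box^m[a]_i\sse\Box^mY$.

\emph{Case $r<n$.} We claim that $a$ is inconsistent. Otherwise the set $S$ of $\md(a)$-types containing $a$ is nonempty. For $s\in S$, the pure point of $s$ on side $i$ lies in $[a]_i$, so it has $\Box^{n-r-1}Y$ as a neighbourhood. Its other coordinate is blank. Hence there is a formula $b_s$ with
\[ \Box b_s\in s\qquad\text{and}\qquad[b_s]_i\sse\Box^{n-r-1}Y. \]
Let $b=\bigvee_{s\in S}b_s$. Then $\md(b)<\md(a)$, and every $s\in S$ contains $\Box b$ by monotonicity and (T1). So $\vdash a\to\Box b$ by (T2), and $\Box^{r+1}b\in x_i$ by monotonicity and (T1). Moreover, $[b]_i\sse\bigcup_s[b_s]_i\sse\Box^{n-r-1}Y$. This contradicts the choice of $r$ and proves the claim.

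It follows that $\Box^r\bot\in x_i$. Let $l=\min(r,m)$. Then $\Box^l\bot\in x_i$: this is trivial if $l=r$, and if $l=m$ it follows by (T1) from $\vdash\Box^r\bot\to\Box^n\bot$ and $\vdash\Box^n\bot\to\Box^m\bot$. Since $[\bot]_i=\emptyset$, Lemma~\ref{lem:step} gives
\[ x\in\Box^l\emptyset\sse\Box^l(\Box^{m-l}Y)=\Box^mY.\qedhere \]
\end{proof}

\subsection{Interpolation}

\begin{thm}\label{thm:interpolation}
Let $\Lambda=\EM+\Gamma$, where each member of $\Gamma$ is $\Box\top$ or a formula $\Box^np\to\Box^mp$ with $n\geq m$. If $\vdash\varphi\to\psi$, then $\varphi$ and $\psi$ have a Lyndon interpolant of modal depth at most $\min(\md(\varphi),\md(\psi))$. Moreover, $\Lambda$ has uniform Lyndon interpolation and the finite model property.
\end{thm}

\begin{proof}
For any $\varphi$ and $\psi$, form the outer product in which $P$ is the set of their variables, $d$ is the larger of their depths, and $\tau=\lit(\varphi)\cap\lit(\psi)$. It validates $\Lambda$, by monotonicity, (N2) and Proposition~\ref{prop:valid}. Equip it with the valuation of Lemma~\ref{lem:truth}.

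If $\vdash\varphi\to\psi$, then no point satisfies $\varphi\land\neg\psi$, so $[\varphi]_1\cap[\neg\psi]_2=\emptyset$. Lemma~\ref{lem:disjoint}(2) now provides the interpolant. If instead $\varphi$ is consistent and $\psi=\bot$, then $[\varphi]_1$ contains a pure point, at which $\varphi$ holds. This gives the finite model property.

Finally, let $\varphi$ and any $\tau\sse\lit(\varphi)$ be given. Up to equivalence, only finitely many $\tau$-formulas of depth at most $\md(\varphi)$ are implied by $\varphi$. Let $\theta$ be the conjunction of representatives of them. If $\vdash\varphi\to\psi$ and $\lit(\varphi)\cap\lit(\psi)\sse\tau$, then the interpolant found above is one of these formulas, so $\vdash\theta\to\psi$.
\end{proof}

\begin{cor}\label{cor:all}
For all $n,m\geq0$, the logic $\M_{n,m}$ has uniform Lyndon interpolation and the finite model property, and is decidable.
\end{cor}

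\begin{proof}
Theorem~\ref{thm:interpolation} covers $n\geq m$, and the case $n<m$ follows by duality. A finitely axiomatised logic with the finite model property is decidable.
\end{proof}

\begin{rem}
Pulling neighbourhoods back along two projections, as in (N1), and assembling a valuation from the two sides, as in Lemma~\ref{lem:truth}, are the ingredients of the interpolation proofs of Hansen \cite[Section~9]{Han03} for monotone logics and of Hansen, Kupke and Pacuit \cite{HKP09} for classical modal logic. Dvorkin \cite{Dvo26a} adapted them to Lyndon interpolation. Obtaining uniform interpolants from a bound on modal depth goes back to Ghilardi \cite{Ghi95} and Visser \cite{Vis96}. What we add is the blank coordinate. It is essential in Proposition~\ref{prop:valid}, and it also explains why no amalgam results. The set $[a]_i\cup[\neg a]_i$ misses all points that are blank on side $i$, so $a\mapsto[a]_i$ is not a homomorphism. The one-way inclusions of Lemma~\ref{lem:truth} are nevertheless enough for interpolation.
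\end{rem}

\section{Amalgamation}\label{sec:amalgamation}

We now show that most of the logics of the previous section lack amalgamation. We begin with the smallest case, which already settles the three questions.

\subsection{The counterexample}

\begin{exa}\label{ex:frames}
Let $S=\{0,1\}^2$, $C=\{\tup{1,0},\tup{1,1}\}$ and $U=\{\tup{0,1},\tup{1,1}\}$, and write $X^c$ for $S\setminus X$. We define two monotone frames on $S$.

In $\F_1$, the neighbourhoods of a point of $C$ are the supersets of $U$ and the supersets of $U^c$, and the only neighbourhood of a point of $C^c$ is $S$. In $\F_2$, the neighbourhoods of a point of $C$ are the supersets of $U$, and those of a point of $C^c$ are the supersets of $U^c$. The values of $\Box X$ are as follows.
\[
\begin{array}{c|cccc}
 & X=S & U\sse X\neq S & U^c\sse X\neq S & \text{otherwise}\\ \hline
\F_1 & S & C & C & \emptyset\\
\F_2 & S & C & C^c & \emptyset
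\end{array}
\]
In both frames $\Box\emptyset=\Box C=\Box C^c=\emptyset$, so $\Box\Box X=\emptyset$ for every $X\neq S$. Hence both validate $\Box\top$, and $\Box^np\to p$ for all $n\geq2$. Their complex algebras $\A_1$ and $\A_2$ have the common subalgebra $L=\{\emptyset,C,C^c,S\}$.
\end{exa}

\begin{prop}\label{prop:failure}
Let $n\geq2$, and let $\Lambda\supseteq\M_{n,0}$ be a logic valid in $\F_1$ and $\F_2$. Then
\begin{enumerate}
\item $\Alg(\Lambda)$ does not have amalgamation;
\item $\Lambda$ does not have deductive interpolation;
\item $\Lambda$ does not have the global Beth property.
\end{enumerate}
\end{prop}

\begin{proof}
In every $\Lambda$-algebra with $\Box\top=\top$,
\begin{equation}\label{eq:rule}
\Box a\lor\Box b=\top\quad\text{implies}\quad a\lor b=\top.
\end{equation}
Indeed, the hypothesis gives $\Box(a\lor b)=\top$ by monotonicity, and so $\top=\Box^n(a\lor b)\leq a\lor b$.

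(1) Suppose $\B,g_1,g_2$ is an amalgam of $\A_1$ and $\A_2$ over $L$. Put $a=g_1(U)$, $b=g_2(U^c)$ and $c=g_1(C)=g_2(C)$. In $\B$ we have
\[ \Box\top=\top,\qquad\Box a=\Box\neg a=c,\qquad\Box b=\neg c. \]
By \eqref{eq:rule}, $a\lor b=\top$ and $\neg a\lor b=\top$. Hence $b=\top$, and $g_2$ is not injective.

(2) Consider the formulas
\[ \varphi=(\Box p\lra q)\land(\Box\neg p\lra q),\qquad\psi=\Box^{n-1}(q\lor\Box r)\to r. \]
Let $p,q,r$ take the values $a,c,b$ in a $\Lambda$-algebra, and suppose $\varphi$ is true. Then $c\lor\Box b\leq\Box(a\lor b)$, so
\[ \Box^{n-1}(c\lor\Box b)\leq\Box^n(a\lor b)\leq a\lor b. \]
The same holds with $\neg a$ in place of $a$, so $\Box^{n-1}(c\lor\Box b)\leq b$. Thus $\varphi\models_\Lambda\psi$.

Suppose $\gamma(q)$ is a deductive interpolant. The valuation $p\mapsto U$, $q\mapsto C$ makes $\varphi$ true in $\A_1$, so it makes $\gamma$ true. The value of $\gamma$ is computed inside $L$, so $q\mapsto C$ makes $\gamma$ true in $\A_2$ as well. But under $q\mapsto C$, $r\mapsto U^c$ in $\A_2$, the antecedent of $\psi$ has value $S$ and its consequent has value $U^c$. This contradicts $\gamma\models_\Lambda\psi$.

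(3) Let $\Sigma(p,q)=\{\Box\top,\ \Box p\lra q,\ \Box\neg p\lra\neg q\}$. If $\Sigma$ is true for the values $a,c$ and also for $a',c$, then \eqref{eq:rule} gives $a\lor\neg a'=\top=a'\lor\neg a$, that is, $a=a'$. So $\Sigma$ defines $p$ implicitly. In $\A_2$, the valuation $p\mapsto U$, $q\mapsto C$ makes $\Sigma$ true. Every formula $\gamma(q)$ then takes its value in $L$, whereas $U\notin L$. So there is no explicit definition.
\end{proof}

\begin{thm}\label{thm:main}
The monotone logics $\EM+(\Box\Box p\to p)$ and $\EM+\{\Box\top,\ \Box\Box p\to p\}$ are decidable and have the finite model property and uniform Lyndon interpolation. Their varieties do not have amalgamation, and neither logic has deductive interpolation or the global Beth property.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:interpolation}, Example~\ref{ex:frames} and Proposition~\ref{prop:failure}. Decidability follows as in Corollary~\ref{cor:all}.
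\end{proof}

\begin{cor}
For monotone logics, Craig interpolation does not imply superamalgamation, and Lyndon interpolation does not imply lattice superamalgamation. Comprehensive interpolation is strictly stronger than Craig interpolation.
\end{cor}

\begin{proof}
Both amalgamation properties imply ordinary amalgamation, so the first sentence follows from Theorem~\ref{thm:main}. For the second, a logic has comprehensive interpolation if and only if its variety has superamalgamation \cite{GhiGia}, and superamalgamation implies Craig interpolation; see \cite[Section~2.2]{Dvo26b} for both facts.
\end{proof}

\begin{rem}
The second logic in Theorem~\ref{thm:main} lacks only the aggregation axiom to be normal. Adding that axiom destroys interpolation. Indeed, $\F_2$ comes from a Kripke frame, and it is the only frame used in the proof of Proposition~\ref{prop:failure}(3). So the least normal logic containing $\Box\Box p\to p$ lacks the global Beth property, and hence Craig interpolation.
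\end{rem}

\subsection{All principles $\Box^np\to\Box^mp$}

When one side of the axiom has exactly one box, the usual product of ultrafilter spaces suffices. These axioms are, up to duality, among those treated by bisimulation products in \cite{Dvo26a,Dvo26b}. We include a direct argument.

\begin{prop}\label{prop:positive}
For every $m\geq0$, the variety $\Alg(\M_{1,m})$ has lattice superamalgamation.
\end{prop}

\begin{proof}
Let $L$ be a common modal sublattice of $\A_1$ and $\A_2$, and take $Z,g_1,g_2$ from Lemma~\ref{lem:boolean}. Define a monotone operation on $\Pow(Z)$ by
\[ \Box Y=\bigcup\{g_j(\Box b)\mid j\in\{1,2\},\ b\in\A_j,\ g_j(b)\sse Y\}. \]
To see that $\Box g_i(a)=g_i(\Box a)$, we must check that $g_j(b)\sse g_i(a)$ implies $g_j(\Box b)\sse g_i(\Box a)$. For $i=j$ this holds because $g_i$ is an embedding. For $j=1$ and $i=2$, \eqref{eq:super} gives $c\in L$ with $b\leq c\leq a$. Then $\Box b\leq\Box c\leq\Box a$, and \eqref{eq:super} applies again. For $j=2$ and $i=1$, we have $g_1(\neg a)\sse g_2(\neg b)$. The same argument with $\Diamond$ gives $g_1(\neg\Box a)\sse g_2(\neg\Box b)$, as required.

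So $g_1$ and $g_2$ are embeddings of modal algebras. Whenever $g_j(b)\sse Y$, we have
\[ g_j(\Box b)\sse g_j(\Box^mb)=\Box^mg_j(b)\sse\Box^mY. \]
Hence $\Box Y\sse\Box^mY$, and the algebra validates $\M_{1,m}$.
\end{proof}

In the remaining cases we force a badly behaved element to be of the form $\Box x$, by squeezing $\Box x$ between bounds that come from the two algebras.

\begin{prop}\label{prop:negative}
If $n>m\geq2$, then $\Alg(\M_{n,m})$ does not have amalgamation.
\end{prop}

\begin{proof}
Let $L$ be the Boolean algebra with atoms $u_1,u_2,v_1,v_2,w_1,\dots,w_{m-1}$. For $\{i,j\}=\{1,2\}$, obtain $\A_i$ from $L$ by splitting $u_i$ into two atoms $a_i$ and $a_i'$. Define $\Box$ on $\A_i$ by the following table, and put $\Box x=\top$ for every $x$ not listed.
\[
\begin{array}{l|l}
x & \Box x\\ \hline
\bot,\ v_1,\ v_2 & \bot\\
u_k\quad(k=1,2) & v_k\\
v_1\lor v_2 & w_1\\
w_k\quad(1\leq k<m-1) & w_{k+1}\\
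a_i,\ a_i' & v_i\\
a_i\lor u_j & v_1\lor v_2\lor u_i
\end{array}
\]
The listed arguments form a downward closed set on which $\Box$ preserves the order, so $\Box$ is monotone. The arguments in the last two rows lie outside $L$, so $L$ is a common subalgebra of $\A_1$ and $\A_2$.

The values of $\Box$ in $\A_i$ are $\bot$, $\top$, $v_1$, $v_2$, the $w_k$, and $v_1\lor v_2\lor u_i$. The operation $\Box^{m-1}$ sends each of them to $\bot$ or $\top$, and $\Box$ fixes these two elements. Hence $\Box^nx=\Box^mx$ for all $x$, and $\A_i\in\Alg(\M_{n,m})$.

Suppose there is an amalgam. Identify $\A_1$ and $\A_2$ with their images in it, and let $x=a_1\lor a_2$. From $a_1,a_2\leq x$ we get $v_1\lor v_2\leq\Box x$. From $x\leq a_1\lor u_2$ and $x\leq a_2\lor u_1$ we get
\[ \Box x\leq(v_1\lor v_2\lor u_1)\land(v_1\lor v_2\lor u_2)=v_1\lor v_2. \]
So $\Box x=v_1\lor v_2$. It follows that $\Box^mx=w_{m-1}$ and $\Box^nx=\top$. The axiom now yields $w_{m-1}=\top$, which is false in $L$.
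\end{proof}

\begin{thm}\label{thm:classification}
For $n,m\geq0$, the following are equivalent:
\begin{enumerate}
\item $\Alg(\M_{n,m})$ has lattice superamalgamation;
\item $\Alg(\M_{n,m})$ has superamalgamation;
\item $\Alg(\M_{n,m})$ has amalgamation;
\item $n=m$, or $n=1$, or $m=1$.
\end{enumerate}
\end{thm}

\begin{proof}
We know that (1) implies (2) and that (2) implies (3). Since $\M_{n,n}=\M_{1,1}$ and $\M_{n,1}=\M_{1,n}^d$, Proposition~\ref{prop:positive} shows that (4) implies (1). Suppose (4) fails. By duality we may assume $n>m$. Then either $m=0$ and $n\geq2$, or $m\geq2$. So (3) fails, by Proposition~\ref{prop:failure} or Proposition~\ref{prop:negative}.
\end{proof}

\section{Non-iterative logics}\label{sec:noniterative}

The axiom $\Box\Box p\to p$ has one variable and modal depth two. We now show that depth one cannot produce a counterexample. Following Lewis \cite{Lew74}, call a monotone logic \emph{non-iterative} if it has the form $\EM+\Gamma$, where all members of $\Gamma$ have modal depth at most one.

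The truth of such an axiom at a point depends only on the valuation and on the neighbourhoods of that point. We can therefore construct an amalgam one point at a time, by compactness, in the manner of Surendonk's canonicity proof \cite{Sur97}.

\begin{thm}\label{thm:noniterative}
Let $\Lambda$ be a non-iterative monotone logic. If $\Lambda$ has Craig interpolation, then $\Alg(\Lambda)$ has superamalgamation. If $\Lambda$ has Lyndon interpolation, then $\Alg(\Lambda)$ has lattice superamalgamation.
\end{thm}

\begin{proof}
Let $\A_1,\A_2\in\Alg(\Lambda)$. Let $L$ be a common subalgebra in the Craig case, and a common modal sublattice in the Lyndon case. Take $Z,g_1,g_2$ from Lemma~\ref{lem:boolean}. It suffices to find, for each $z=\tup{u_1,u_2}\in Z$, a set $\nu(z)\sse\Pow(Z)$ such that
\begin{enumerate}
\item[(a)] for $a\in\A_i$, we have $g_i(a)\in\nu(z)$ if and only if $\Box a\in u_i$;
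\item[(b)] every formula of $\Lambda$ of depth at most one holds at $z$ under every valuation.
\end{enumerate}
For then $\tup{Z,\nu}$ validates $\Lambda$, and the $g_i$ are embeddings into its complex algebra that satisfy \eqref{eq:super}.

Fix $z$. Each instance of (a) or (b) is a Boolean condition on finitely many statements of the form $Y\in\nu(z)$. By propositional compactness, it is enough to satisfy (b), together with (a) for all $a$ in given finite Boolean subalgebras $D_i$ of $\A_i$. Let $X_i$ be the set of atoms of $D_i$, and let $e_i$ be the member of $X_i$ that lies in $u_i$.

\emph{Step 1: describing the two sides.} Call $\tup{x,y}\in X_1\times X_2$ \emph{incompatible} if $g_1(x)\cap g_2(y)=\emptyset$. For each such pair, use \eqref{eq:super} to choose $c_{xy}\in L$ with $x\leq c_{xy}\leq\neg y$, and introduce a variable $q_{xy}$. Introduce further distinct variables $p_x$ for $x\in X_1$ and $r_y$ for $y\in X_2$. Put
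\begin{align*}
f_1(x)&=p_x\land\bigwedge_{x'\neq x}\neg p_{x'}\land\bigwedge\{q_{xy}\mid\tup{x,y}\text{ is incompatible}\},\\
f_2(y)&=r_y\land\bigwedge_{y'\neq y}\neg r_{y'}\land\bigwedge\{\neg q_{xy}\mid\tup{x,y}\text{ is incompatible}\}.
\end{align*}
For $a\in D_i$, let $f_i(a)$ be the disjunction of the formulas $f_i(x)$ over the atoms $x\leq a$. Evaluate $p_x$ as $x$ in $\A_1$, $r_y$ as $y$ in $\A_2$, and $q_{xy}$ as $c_{xy}$ in both. Then $f_i(a)$ has the value $a$ in $\A_i$. So the value of
\[ \varphi_i=f_i(e_i)\land\bigwedge_{a\in D_i,\ \Box a\in u_i}\Box f_i(a)\land\bigwedge_{a\in D_i,\ \Diamond a\in u_i}\Diamond f_i(a) \]
belongs to $u_i$.

We claim that $\varphi_1\land\varphi_2$ is consistent. The only variables shared by $\varphi_1$ and $\neg\varphi_2$ are the $q_{xy}$, and these occur unnegated in both. If $\vdash\varphi_1\to\neg\varphi_2$, take a Craig or Lyndon interpolant, according to the case. In either case it has the same value in $\A_1$ and $\A_2$, and this value lies in $L$. It belongs to $u_1$ but not to $u_2$, contradicting $z\in Z$. This proves the claim. Let $T$ be a maximal consistent set containing $\varphi_1$ and $\varphi_2$.

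\emph{Step 2: naming the subsets of $Z$.} Add a blank $*$ to each $X_i$, with $f_i(*)=\neg f_i(\top)$ and $g_i(*)=Z$. Call $\tup{x,y}\in(X_1\cup\{*\})\times(X_2\cup\{*\})$ a \emph{cell} if $f_1(x)\land f_2(y)$ is classically satisfiable. The formulas of the cells are mutually exclusive and jointly exhaustive. The pair $\tup{e_1,e_2}$ is a cell, and its formula lies in $T$.

An incompatible pair is not a cell, because of $q_{xy}$. Since the $g_i$ are embeddings, it follows that $g_1(x)\cap g_2(y)\neq\emptyset$ for every cell $\tup{x,y}$. Choose a point $z_{xy}$ in this intersection, taking $z_{e_1e_2}=z$. For $Y\sse Z$ put
\[ h(Y)=\bigvee\{f_1(x)\land f_2(y)\mid\tup{x,y}\text{ is a cell and }z_{xy}\in Y\}. \]
Up to classical equivalence, $h$ preserves the Boolean operations. Moreover, $h(Y)\in T$ if and only if $z\in Y$, and $f_i(a)\to h(g_i(a))$ is a tautology for every $a\in D_i$. Define
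\[ \nu(z)=\{Y\sse Z\mid\Box h(Y)\in T\}. \]

\emph{Step 3: verification.} Let $a\in D_i$. If $\Box a\in u_i$, then $\Box f_i(a)\in T$, so $\Box h(g_i(a))\in T$ by monotonicity. If $\Box a\notin u_i$, then $\Diamond\neg a\in u_i$. Hence $\Diamond f_i(\neg a)\in T$, and so $\Diamond\neg h(g_i(a))\in T$. This proves (a) for $D_i$.

For (b), let $V$ be a valuation on $Z$ and let $s$ be the substitution $p\mapsto h(V(p))$. If $\chi$ contains no modality, then $s(\chi)$ is classically equivalent to $h(\ext{\chi})$. So $\chi$ holds at $z$ if and only if $s(\chi)\in T$, and $\Box\chi$ holds at $z$ if and only if $s(\Box\chi)\in T$. Consequently, a formula of depth at most one holds at $z$ exactly when its image under $s$ lies in $T$. This is the case for every such formula of $\Lambda$.
\end{proof}

The converse implications hold for all monotone logics \cite[Section~2.2 and Proposition~2.2]{Dvo26b}. So both algebraic criteria are exact for non-iterative monotone logics.

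\section{Conclusion and related work}

We have seen that the correspondence between interpolation and amalgamation, which is exact for normal logics, breaks down for monotone logics as soon as the axioms may nest one modality inside another. The failure is not a borderline one. It occurs for a decidable logic with a single one-variable axiom, and it separates uniform Lyndon interpolation from plain amalgamation. Among the logics $\M_{n,m}$, all have uniform Lyndon interpolation, while amalgamation is confined to the cases $n=m$, $n=1$ and $m=1$.

Uniform interpolation for $\EM$ itself is due to Santocanale and Venema \cite{SanVen}, and its Lyndon version to Akbar Tabatabai, Iemhoff and Jalali \cite{AIJ}. Lyndon interpolation for $\M_{1,m}$ and $\M_{n,1}$ follows from Dvorkin's results \cite{Dvo26a}. Sato \cite{Sato} proved uniform Lyndon interpolation for reduction principles over the pure logic of necessitation, which does not have the replacement rule and so falls outside the algebraic setting considered here. Theorem~\ref{thm:noniterative} is close in spirit to the work of Seifan, Schr\"oder and Pattinson \cite{SSP}, who relate interpolation in coalgebraic modal logics to a one-step condition.

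Several questions remain. All our counterexamples already lack ordinary amalgamation, and we do not know whether Craig interpolation and amalgamation together imply superamalgamation for monotone logics. It would also be useful to describe syntactically the axioms that are valid in outer products. Theorem~\ref{thm:interpolation} and its dual treat sets of reduction principles that all point in the same direction, and they leave open which mixed sets have uniform interpolation.

\begin{thebibliography}{99}

\bibitem{AIJ}
A.~Akbar Tabatabai, R.~Iemhoff, and R.~Jalali.
Uniform Lyndon interpolation for basic non-normal modal logics.
In \emph{Logic, Language, Information, and Computation (WoLLIC 2021)}, volume 13038 of \emph{Lecture Notes in Computer Science}. Springer, 2021.

\bibitem{Chellas}
B.F.~Chellas.
\emph{Modal Logic: An Introduction}.
Cambridge University Press, 1980.

\bibitem{Dvo26a}
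L.~Dvorkin.
Monotonicity versus positivity in modal logics.
arXiv:2602.02837, 2026.

\bibitem{Dvo26b}
L.~Dvorkin.
Lyndon interpolation and amalgamation properties.
arXiv:2612.35424, 2026.

\bibitem{GabMak}
D.M.~Gabbay and L.~Maksimova.
\emph{Interpolation and Definability: Modal and Intuitionistic Logics}.
Oxford University Press, 2005.

\bibitem{Ghi95}
S.~Ghilardi.
An algebraic theory of normal forms.
\emph{Annals of Pure and Applied Logic}, 71:189--245, 1995.

\bibitem{GhiGia}
S.~Ghilardi and A.~Gianola.
Modularity results for interpolation, amalgamation and superamalgamation.
\emph{Annals of Pure and Applied Logic}, 169:731--754, 2018.

\bibitem{Han03}
H.H.~Hansen.
Monotonic modal logics.
Master's thesis, Report PP-2003-24, ILLC, University of Amsterdam, 2003.

\bibitem{HKP09}
H.H.~Hansen, C.~Kupke, and E.~Pacuit.
Neighbourhood structures: bisimilarity and basic model theory.
\emph{Logical Methods in Computer Science}, 5(2:2):1--38, 2009.

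\bibitem{Kur20}
T.~Kurahashi.
Uniform Lyndon interpolation property in propositional modal logics.
\emph{Archive for Mathematical Logic}, 59:659--678, 2020.

\bibitem{Lew74}
D.~Lewis.
Intensional logics without iterative axioms.
\emph{Journal of Philosophical Logic}, 3:457--466, 1974.

\bibitem{Mad98}
J.~Madar\'asz.
Interpolation and amalgamation; pushing the limits. Part I.
\emph{Studia Logica}, 61:311--345, 1998.

\bibitem{Mad99}
J.~Madar\'asz.
Interpolation and amalgamation; pushing the limits. Part II.
\emph{Studia Logica}, 62:1--19, 1999.

\bibitem{Mak79}
L.~Maksimova.
Interpolation theorems in modal logics and amalgamable varieties of topological Boolean algebras.
\emph{Algebra and Logic}, 18:348--370, 1979.

\bibitem{Marx}
M.~Marx.
\emph{Algebraic Relativization and Arrow Logic}.
PhD thesis, University of Amsterdam, 1995.

\bibitem{SanVen}
L.~Santocanale and Y.~Venema.
Uniform interpolation for monotone modal logic.
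In \emph{Advances in Modal Logic}, volume~8. College Publications, 2010.

\bibitem{Sato}
Y.~Sato.
Uniform Lyndon interpolation for the pure logic of necessitation with a modal reduction principle.
Preprint, 2025.

\bibitem{SSP}
F.~Seifan, L.~Schr\"oder, and D.~Pattinson.
Uniform interpolation in coalgebraic modal logic.
In \emph{Algebra and Coalgebra in Computer Science (CALCO 2017)}, volume~72 of \emph{LIPIcs}, 2017.

\bibitem{Sur97}
T.J.~Surendonk.
Canonicity for intensional logics without iterative axioms.
\emph{Journal of Philosophical Logic}, 26:391--409, 1997.

\bibitem{Vis96}
A.~Visser.
Uniform interpolation and layered bisimulation.
In \emph{G\"odel '96}, volume~6 of \emph{Lecture Notes in Logic}, pages 139--164. Springer, 1996.

\end{thebibliography}

\end{document}
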